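# A short proof of the excluded minor structure theorem for graphs of large tree-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel, Kawarabayashi, Müller and Wollan proved that every graph of large tree-width with no $R$ minor has a *rich* near-embedding in a surface in which $R$ does not embed. We give a much shorter proof of the full theorem from the same starting point, Theorem (3.1) of Graph Minors XVI. One operation replaces all the surgery of the original proof: delete a few vertices, keep one component of the embedded graph, and make its faces discs.

## 1. Introduction

**Previous work.** Robertson and Seymour [11] showed that a graph with an excluded minor is nearly embeddable relative to any large tangle. Diestel, Kawarabayashi, Müller and Wollan [2] deduced Theorem 1 below. It adds a flat wall, large representativity, linked vortices, tight cycles around the vortices, and orthogonal paths from the vortices to the wall.

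Their deduction first constructs a global tree-decomposition and uses seventeen lemmas. These include a theorem of Demaine and Hajiaghayi on contracting faces and a path-width bound for unique linkages. There are separate operations for merging vortices, cutting the surface and discarding parts of it. The sphere is treated as a separate case.

I know of no other complete proof of Theorem 1, but there are related results.

- Robertson and Seymour [12] tidy near-embeddings in a different formalism. Starting from their result, Mohar [7] obtains a planarly embedded wall and large face-width.
- Fiorini, Joret, Weltge and Yuditsky [4] extract a variant with weaker richness conditions from the proof in [2].
- Kawarabayashi, Thomas and Wollan [6] and Gorsky, Seweryn and Wiederrecht [5] reprove the Robertson–Seymour theorem itself with explicit bounds. Their much longer arguments also construct nests and radial linkages.

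**What is new.** We prove Theorem 1 in six lemmas. The simplification comes from three ideas.

1. There is a single reduction (Lemma 2). If it cannot be applied, then after deleting any few vertices from the embedded graph, every component of large tree-width has only disc faces, separates the vortices from each other, and meets each of them.
2. This one property gives representativity, disjoint tight nests and connectivity to the wall (Lemmas 3 and 4). The sphere needs no special treatment.
3. Our extremal choice gives the property to *every* near-embedding with comparable parameters. So we need not check that it survives when the vortices are made linked.

We use no global tree-decomposition, face-contraction theorem or unique linkages. The number of apex vertices comes out linear in $\beta$, whereas the argument of [2] gives a quadratic bound. We make no attempt to optimise the tree-width bound.

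**Borrowed ideas.** Three devices are adapted from [2]: splitting small vortices, removing "peaks" from paths, and pushing paths into a vortex. The last is credited there to Diestel, Gorbunov, Jensen and Thomassen, and to Geelen and Huynh. Trading apex vertices for genus, and growing cycles layer by layer around a face, are classical [7, 8, 12]. All of these are proved below in the form we need.

## 2. The theorem and the tools

Graphs may have loops and parallel edges. The surfaces $\Sigma$ are closed and connected, $g(\Sigma)$ is the Euler genus, and drawings are piecewise linear. The following definitions are those of [2].

**Vortices.** A *vortex* is a graph $V$ with an ordered set $\Omega=\Omega(V)=(w_1,\dots,w_n)$ of its vertices, its *society*. A *decomposition* of $V$ is a path-decomposition $(B_1,\dots,B_n)$ with $w_i\in B_i$. Its *adhesion* is the maximum size of the sets $T_i=B_i\cap B_{i+1}$. It is *linked* if

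- $B_i\cap\Omega=\{w_{i-1},w_i\}$ for all $i$, where $w_0=w_1$;
- the sets $T_i\setminus\Omega$ have a common size $q$;
- for $1<i<n$ there are $q$ disjoint paths from $T_{i-1}\setminus\Omega$ to $T_i\setminus\Omega$ in $V[B_i]-\Omega$.

These paths concatenate to form a *linkage of $V$*.

An *$\Omega$-path* has its ends, and no other vertices, in $\Omega$. A vortex with $|\Omega|\le3$ is *properly attached* if any two society vertices are joined in it by an $\Omega$-path, and for distinct $u,v,x\in\Omega$ it contains internally disjoint $\Omega$-paths from $v$ to $u$ and from $v$ to $x$. Deleting a society vertex preserves this property.

**Near-embeddings.** A *near-embedding* of $G$ in $\Sigma$ consists of an *apex set* $A\subseteq V(G)$ and an expression of $G-A$ as the edge-disjoint union of a graph $G_0$ embedded in $\Sigma$ and some vortices, as follows.

- Each vortex meets $G_0$ exactly in its society, and distinct vortices meet only in $G_0$.
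- Each vortex $V$ has a closed disc $D(V)\subseteq\Sigma$. This disc meets $G_0$ exactly in $\Omega(V)$, which lies in order on its boundary. The discs have disjoint interiors.
- Each vortex is designated *large* or *small*. Large vortices are pairwise disjoint. Small vortices have at most three society vertices.

It is an *$(\alpha_0,\alpha_1,\alpha_2)$-near embedding* if $|A|\le\alpha_0$ and there are at most $\alpha_1$ large vortices, each with a decomposition of adhesion at most $\alpha_2$.

The graph $G_0'$ arises from $G_0$ by joining any two nonadjacent vertices in the society of a small vortex $W$ by a *virtual edge* drawn in $D(W)$. If a pair lies in several small vortices, our proof works whether it receives one such edge or several.

**Walls.** Let $H_n$ consist of $n$ disjoint paths $v^i_1\dots v^i_n$, its *rows*, together with the edges $v^i_jv^{i+1}_j$ for $i\equiv j\pmod 2$. Its 6-cycles are its *bricks*. An *$n$-wall* $H$ is a subdivision of $H_n$, and its *branch vertices* are the vertices of $H_n$. An embedded wall is *flat* if its outer cycle bounds an open disc $D(H)$ in which the bricks bound disjoint open discs. We use two evident facts.

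**(W1)** An $n$-wall has $\lfloor n/2\rfloor$ disjoint zigzag *columns*. For $p\ge2$, any $p$ rows and $p$ columns form a connected graph with a $p\times p$ grid minor, and hence of tree-width at least $p$.

**(W2)** In a flat $(n+4q)$-wall, the central $n$-wall is flat and is surrounded by $q$ disjoint concentric cycles, its *frames*. Each of its rows extends to the left across all the frames.

**Richness.** A near-embedding is *$(\beta,r)$-rich* if the following hold. We number concentric cycles from the inside, whereas [2] numbers them from the outside.

1. $G_0'$ contains a flat $r$-wall $H$.
2. Every genus-reducing simple closed curve that meets $G_0'$ only in vertices meets it in at least $\beta$ vertices. (A curve lying in a disc is not genus-reducing.)
3. For each large vortex $V$ there are disjoint cycles $C_1,\dots,C_\beta$ in $G_0'$ bounding closed discs $D_1\subseteq\dots\subseteq D_\beta$, with $\Omega(V)$ in the interior of $D_1$. They are *tight*: each point $x\in C_j$ is joined to $\Omega(V)$ by a curve meeting $G_0'$ only in $x$ and at most $j$ further vertices. The discs $D_\beta$ of the large vortices are disjoint from each other and from $\overline{D(H)}$.
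4. Each large vortex $V$ has a linked decomposition of adhesion at most $\alpha_2$. Moreover, the union of $V$ and the small vortices contains a path that avoids the linkage of $V$ and whose vertices in $G_0$ are exactly those of $\Omega(V)$, in order.
5. For each large vortex $V$, there are $\beta$ disjoint paths in $G_0'$ from $\Omega(V)$ to branch vertices of $H$, with no inner vertices in $H$.
6. These paths are *orthogonal* to the cycles $C_1,\dots,C_\beta$ of $V$: each path meets each cycle in a nonempty subpath.
7. All small vortices are properly attached.

We refer to these conditions as (R1)–(R7).

**Theorem 1** ([2, Theorem 2]). *For every non-planar graph $R$ and all integers $3\le\beta\le r$ there are integers $\alpha_0(R,\beta)$, $\alpha_1(R)$ and $w(R,\beta,r)$ with the following property. Every graph of tree-width at least $w$ with no $R$ minor has a $(\beta,r)$-rich $(\alpha_0,\alpha_1,\alpha_1)$-near embedding in a surface in which $R$ does not embed.*

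**Tools.** Besides Menger's theorem and textbook facts about tree-decompositions and surfaces [1, 8], we use the following.

**Theorem A** (Robertson and Seymour [11, (3.1)], in the wording of [2]). *For every non-planar $R$ there are $\theta_0$ and $d_0$ with the following property. If $G$ has no $R$ minor and $\mathcal T$ is a tangle in $G$ of order $\theta\ge\theta_0$, then $G$ has a $(d_0,d_0,d_0)$-near embedding in a surface in which $R$ does not embed, such that no vortex contains the large side of a separation in the induced tangle $\mathcal T-A$ of $G-A$.*

We need only two standard facts about tangles [10]. First, large enough tree-width forces a tangle of any given order. Second, for each $X\subseteq V(G-A)$ with $|X|<\theta-|A|$, the tangle $\mathcal T-A$ selects a component $K(X)$ of $G-A-X$. This component together with its neighbours in $G-A$ is a large side, and $K(X')\subseteq K(X)$ when $X\subseteq X'$. In Theorem A, therefore, *every $K(X)$ meets $G_0$*.

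**Theorem B** (grid theorem [9]). *For every $\ell$, every graph of large enough tree-width contains an $\ell$-wall.*

**Theorem C** (see [3, Theorem 1.7]). *A null-homotopic simple closed curve in a 2-manifold, compact or not, bounds a disc in it.*

## 3. Layouts and the reduction

Call a vortex with society $(w_1,\dots,w_n)$ *$d$-thin* if for every $i$ it has a set $Z_i$ of at most $d$ vertices meeting all its paths from $\{w_1,\dots,w_i\}$ to $\{w_{i+1},\dots,w_n\}$. A vortex with a decomposition of adhesion at most $d$ is $d$-thin.

A *$d$-layout* is a near-embedding whose small vortices are properly attached and whose large vortices are $d$-thin and have nonempty societies. We tacitly shrink the discs $D(V)$ so that they meet each other only in society vertices.

If $\Omega(V)\neq\emptyset$, the *rim* of $V$ is the boundary of $D(V)$, viewed as a cycle with vertex set $\Omega(V)$. It may have length 1 or 2. The *skeleton* $\Gamma$ of a layout is the embedded graph formed by $G_0$ and all rims. Thus $V(\Gamma)=V(G_0)$.

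A *map* is an embedded graph with some faces designated as *holes*, whose closures are disjoint discs bounded by cycles, their *rims*. Its *complexity* is $g(\Sigma)$ plus the number of holes. A skeleton is a map whose holes are the interiors of the discs of the large vortices. The complexity of a layout is that of its skeleton.

**Definition.** A connected subgraph $J$ of a map $\Gamma$ is *full* if

- every face of $J$ is an open disc containing at most one hole, and
- $J$ meets the rim of every hole.

The map is *$(k,t)$-robust* if, for every set $S$ of at most $k$ vertices, every component of $\Gamma-S$ of tree-width at least $t$ is full.

Separators of a skeleton extend to separators of $G-A$. Given a $d$-layout and $S\subseteq V(\Gamma)$, let $\widehat S$ consist of $S$ and, for every society vertex $w_i\in S$ of a large vortex, the corresponding set $Z_i$. Then $|\widehat S|\le(d+1)|S|$, and $\widehat S$ meets small vortices only in their societies.

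A *run* of a large vortex $V$ is a maximal interval of $(w_1,\dots,w_n)$ avoiding $S$. No component of $V-\widehat S$ meets two runs. Each run is connected in $\Gamma-S$, and the society of each small vortex is a clique in $\Gamma$. Hence

$$\text{no component of }G-A-\widehat S\text{ meets two components of }\Gamma-S.\tag{1}$$

**Lemma 1.** *For every non-planar $R$ there are $c_0,d_0$ such that the following holds for every $T$. Every graph $G$ of large enough tree-width with no $R$ minor has a $d_0$-layout, in a surface in which $R$ does not embed, with complexity at most $c_0$, at most $d_0$ apex vertices, and $\operatorname{tw}(\Gamma)\ge T$.*

*Proof.* Apply Theorem A to a tangle of order greater than $\theta_0+d_0+2(d_0+1)T$, and designate vortices with empty society as small. Since $R$ embeds in every surface of large enough genus, the complexity is at most some $c_0(R)$.

Suppose that a small vortex $W$ with society $\Omega$ is not properly attached. If some $u,v\in\Omega$ are joined by no $\Omega$-path, split $W$ into two vortices with societies $\Omega-u$ and $\Omega-v$. Otherwise $\Omega=\{u,v,x\}$, and by Menger's theorem some vertex $z\ne v$ separates $v$ from $\{u,x\}$ in $W$, for a suitable labelling. The $\Omega$-paths from $v$ show that $z\notin\Omega$. Add $z$ to $G_0$ and split $W$ into vortices with societies $\{v,z\}$ and $\{z,u,x\}$.

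In both cases the new discs fit inside $D(W)$. Each step either enlarges $G_0$, or keeps $G_0$ and decreases $\sum_W\binom{|\Omega(W)|}2$. So we end with a $d_0$-layout, in which every $K(X)$ still meets $G_0$.

For $S\subseteq V(\Gamma)$ with $|S|\le T$, (1) shows that $K(\widehat S)$ meets exactly one component $J_S$ of $\Gamma-S$. Any two of these, $J_S$ and $J_{S'}$, intersect, as both contain the vertices of $G_0$ in $K(\widehat S\cup\widehat{S'})$. By the Helly property of subtrees, every tree-decomposition of $\Gamma$ has a bag meeting all the $J_S$. Since $S$ misses $J_S$, this bag has more than $T$ vertices. ∎

**Lemma 2 (reduction).** *Suppose that $G$ has a $d$-layout in $\Sigma$ whose skeleton $\Gamma$ is not $(k,t)$-robust. Then $G$ has a $d$-layout of smaller complexity, with at most $(d+1)k$ additional apex vertices, whose skeleton has tree-width at least $t-(d+1)k$. Every graph that embeds in its surface $\Sigma'$ also embeds in $\Sigma$.*

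*Proof.* Let $|S|\le k$, and let $J$ be a component of $\Gamma-S$ that has tree-width at least $t$ and is not full.

*The surface.* Obtain $\Sigma'$ from a closed regular neighbourhood $N$ of $J$ by capping each boundary circle with a disc. Faces of $J$ that were already discs are left as they are. A graph embedded in $\Sigma'$ can be pushed off the caps into $N\subseteq\Sigma$.

*The discs.* Consider a vortex $V$ whose rim meets $J$. If the whole rim lies in $J$, then the interior of $D(V)$ is a face of $J$, and we keep $D(V)$. Otherwise the rim meets $J$ in disjoint paths, and in only one path if $V$ is small. Replace $D(V)$ by disjoint narrow discs in $N\cap D(V)$, one along each of these paths.

The narrow discs coming from large vortices are pairwise disjoint. Within each face of $J$ in $\Sigma'$, join them by bands into a single disc, avoiding the discs of small vortices.

*The graph.* Add $\widehat S$ to $A$. Let $G^J$ be the union of the components of $G-A-\widehat S$ that meet $J$. By (1), its vertices in $\Gamma$ are exactly those of $J-\widehat S$. All other components together form one small vortex with empty society. Replace $G_0$ and each old small vortex by its intersection with $G^J$. The small vortices remain properly attached, since every $\Omega$-path between surviving society vertices survives.

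For a run $I\subseteq V(J)$ of a large vortex $V$, let $V_I$ be the union of the components of $V-\widehat S$ that meet $I$. These graphs are disjoint, and their union is $V\cap G^J$. Assign to each new large disc the union of the graphs $V_I$ whose runs lie on its boundary.

Read from a suitable point of that boundary, the new society is a concatenation of sets $I\setminus\widehat S$, each in its old order or reversed. An initial segment splits at most one of these sets, so the new vortex is $d$-thin. After dropping empty vortices we have a $d$-layout whose skeleton contains $J-\widehat S$. This gives the tree-width bound.

*The complexity.* For a face $F$ of $J$ in $\Sigma$, let $h_F\ge1$ be the number of boundary circles of $F\setminus\operatorname{int}N$. Let $g_F$ be the Euler genus of this surface after capping them. Euler's formula gives

$$g(\Sigma)-g(\Sigma')=\sum_F\bigl(g_F+2(h_F-1)\bigr).$$

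Suppose that $F$ contains $b_F$ holes and gives rise to $b_F'\le h_F$ new large discs. The complexity drops by at least $\sum_F\delta_F$, where

$$\delta_F=g_F+2(h_F-1)+b_F-b_F'.$$

If $b_F'=0$, then $\delta_F\ge0$, with equality only if $F$ is a disc without holes. If $b_F'>0$, then $F$ contains a hole whose rim meets $J$, and

$$\delta_F\ge g_F+(h_F-1)+(b_F-1)\ge0.$$

In this case $\delta_F=0$ only if $F$ is a disc containing no other hole. Since $J$ is not full, some $\delta_F$ is positive. ∎

## 4. Robust maps

An *$s$-nest* around a hole of a map $\Gamma$ is a sequence of cycles $C_0,\dots,C_s$ of length at least 3, bounding closed discs $D_0,\dots,D_s$, such that:

- $D_0$ is the closure of the hole, and $D_{j-1}\subseteq\operatorname{int}D_j$ for $j\ge1$;
- for $j\ge1$, every point $x\in C_j$ starts a *ray*, that is, an arc to $C_0$ meeting $\Gamma$ only in $x$ and in one vertex of each of $C_{j-1},\dots,C_0$.

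**Lemma 3.** *For all $c\ge0$, $s\ge1$ and $n\ge4$ there is $\tau(c,s,n)\ge n$ with the following property. Let $\Gamma$ be a $(2s+2,t)$-robust map of complexity at most $c$ and tree-width at least $\tau(c,s,n)$, where $2t\le n$. Then $\Gamma$ has a flat $n$-wall $H$ and an $s$-nest around each hole, such that the outer discs of the nests are disjoint from each other and from $H\cup D(H)$.*

*Proof.* *The wall.* By Theorem B we may take an $\ell$-wall in $\Gamma$, with $\ell$ large in terms of $c,s,n$. View it as a drawing of $H_\ell$, which has $\nu=\ell^2$ vertices, $e=\frac32\ell^2-O(\ell)$ edges and $e-\nu+1$ bricks.

By Euler's formula, this drawing has $f\ge e-\nu+2-c$ faces that are discs. The boundary walk of each contains a cycle, so it is a brick or has length at least 7. Hence at least $7f-2e=\frac12\ell^2-O(\ell+c)$ of these faces are bounded by bricks. No brick bounds two faces, so all but $O(\ell+c)$ bricks bound a disc face that contains no hole.

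For fixed $n$ and $s$, there are quadratically many (in $\ell$) disjoint $(n+4s+4)$-subwalls. In one of them, therefore, all bricks bound such faces. These faces fit together as in the plane, so this subwall is flat and its disc contains no hole. Let $H$ be its central $n$-wall. Then $\operatorname{tw}(H)\ge t$, and every curve from $H$ to the rim of a hole meets all $s+1$ frames.

*Layers.* Fix a hole with rim $C_0$. Put $U_0=V(C_0)$, and let $U_j\supseteq U_{j-1}$ be the set of vertices sharing a face with a vertex of $U_{j-1}$. The frames ensure that $U_s$ avoids $H$.

The *star* of a vertex is the connected open set formed by the vertex and its incident open edges and faces. Let $F_j$ be the union of the stars of the vertices in $U_{j-1}$. It is open and connected, it contains the hole, and $\overline{F_j}\subseteq F_{j+1}$. Its frontier $\partial F_j$ is a subgraph of $\Gamma$.

For each $u\in U_s$, choose a sequence $S_u$ of at most $s+1$ vertices of $U_s$ leading from $u$ to $C_0$, in which consecutive vertices share a face. Let $O_u$ be the union of their stars. The sets $O_u$ are open and connected, each contains the hole, and their union is $F_{s+1}$.

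Do this for every hole, and consider two such sets $O_u,O_v$. Both avoid the component $J$ of $\Gamma-(S_u\cup S_v)$ that contains $H$. So each lies in the face of $J$ containing its hole. Since $J$ is full, we obtain:

- **(a)** If they belong to different holes, then $O_u\cap O_v=\emptyset$.
- **(b)** If they belong to the same hole, then $O_u\cup O_v$ lies in an open disc avoiding $H\cup D(H)$ and all other holes.

*A disc around the layers.* Fix a hole again. Obtain $\Sigma^*$ from $\Sigma$ by removing $H\cup D(H)$ and one point of every other hole. By (b), $F_{s+1}\subseteq\Sigma^*$.

Any closed curve in $F_{s+1}$ can be divided into pieces, each lying in one $O_u$. Join the start of each piece, within its $O_u$, to a base point in the hole. This expresses the curve, up to homotopy, as a product of loops each lying in some $O_u\cup O_v$. By (b), the curve is null-homotopic in $\Sigma^*$.

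Let $N\subseteq F_{s+1}$ be a closed regular neighbourhood of $\overline{F_s}$. By Theorem C, each boundary circle of $N$ bounds a disc in $\Sigma^*$. This disc either contains $N$ or meets $N$ only in that circle. If no such disc contained $N$, then $N$ and the discs would form a closed surface inside $\Sigma^*\subsetneq\Sigma$, which is impossible. So $\overline{F_s}$ lies in an open disc $\Delta\subseteq\Sigma^*$.

*The nests.* Regard $\Delta$ as the plane. For $1\le j\le s$, the set $F_j$ is a bounded face of the plane graph $\partial F_j$. Hence some cycle $C_j\subseteq\partial F_j$ bounds a closed disc $D_j\subseteq\Delta$ with $F_j$ in its interior. As $C_{j-1}\subseteq F_j$, these discs are nested as required.

Each point $x\in C_j$ lies on a face incident with $U_{j-1}$. So some arc from $x$ to $C_0$ meets $\Gamma$ only in $x$ and at most $j$ further vertices. It must meet each of $C_{j-1},\dots,C_0$, and so it is a ray. Also $|C_j|\ge3$ for $0\le j\le s$, by robustness: the component of $\Gamma-V(C_j)$ containing $H$ misses $C_0$, and so is not full.

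Finally, let primes refer to another hole. The connected set $F'_{s+1}$ avoids $C_s$ by (a), and it contains a point outside $\Sigma^*$. So it avoids $D_s$. Thus $C_s'$ avoids $D_s$, and symmetrically $C_s$ avoids $D_s'$. Hence $D_s\cap D_s'=\emptyset$. ∎

**Lemma 4.** *Let $3\le\beta\le r$, $s\ge2\beta$, $t\ge2$ and $n=r+4(t+\beta)$. A layout of complexity at most $c$ whose skeleton $\Gamma$ is $(2s+2,t)$-robust and has tree-width at least $\tau(c,s,n)$ satisfies* (R1)–(R3), (R5) *and* (R6).

*Proof.* Note that $\operatorname{tw}(\Gamma)\ge t+\beta$. So $\Gamma-S$ has a full component whenever $|S|\le\beta$.

*Passing to $G_0'$.* Draw the virtual edges along the rims of the small vortices. The union of $G_0'$ and the rims of the holes then arises from $\Gamma$ by deleting some loops and parallel edges, none on the rim of a hole. Such a deletion does not affect tree-width or the vertex sets of components. We check that it preserves robustness.

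Let the deleted edge $e$ lie on a cycle $C$ of length at most 2. Then $C$ lies in a face of a full component of $\Gamma-V(C)$, so it bounds a closed disc $\Delta$ disjoint from that component. Since the component meets the rim of every hole, $\Delta$ contains no hole. Now let $J$ be a full component of some $\Gamma-S$ with $e\in J$. Then $C\subseteq J$, so deleting $e$ merges two distinct disc faces of $J$, one of which lies in $\Delta$. Hence $J-e$ is full.

So we may take $\Gamma$ to be the union of $G_0'$ and the rims of the holes. Lemma 3 gives nests and a flat $n$-wall $H^+$. Let $H$ be the central $r$-wall of $H^+$. Then (R1) and (R3) hold.

*Representativity.* Suppose that a simple closed curve meets $G_0'$ only in a set $S$ of fewer than $\beta$ vertices. If it meets the closure of a hole, then it misses one of the cycles $C_1,\dots,C_\beta$ around that hole, and so lies in the disc bounded by that cycle. Otherwise it lies in a face of a full component of $\Gamma-S$, which is also a disc. This proves (R2).

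*Paths to the wall.* Fix a hole with nest $C_0,\dots,C_s$. Let $Y$ be the set of left ends of the rows of $H$. We claim that $G_0'-(V(H)\setminus Y)$ contains a set $\mathcal L$ of $\beta$ disjoint $C_0$–$Y$ paths.

Let $|S|<\beta$. By (W1), the rows and columns of $H^+$ that miss $S$ lie in one component of $\Gamma-S$, of tree-width at least $t$. This component is full. One of these rows, say $Q$, passes through $H$. Hence $\Gamma-S$ contains a $C_0$–$H$ path.

Follow this path until it meets a frame of $H$ that misses $S$. Continue along that frame to the part of $Q$ on the left of $H$, and then along $Q$ to $Y$. Every other hole is surrounded by a nest cycle, other than its rim, that misses $S$. Detouring along these cycles avoids the rims of the other holes. We obtain a $C_0$–$Y$ path in $G_0'-(V(H)\setminus Y)$ that misses $S$. The claim follows by Menger's theorem.

*Orthogonal paths.* In particular, there are $\beta$ disjoint $C_0$–$C_s$ paths, each meeting $C_0\cup C_s$ only in its ends. Choose such a set $\mathcal P$ with as few edges as possible outside the nest cycles. A *$C_j$-path* is a nontrivial path with its ends, but no other vertex and no edge, in $C_j$. We show that no path of $\mathcal P$ contains a $C_j$-path, which means that $\mathcal P$ is orthogonal to the nest.

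Suppose that $P\in\mathcal P$ contains a $C_j$-path $Q$, with $j$ minimum. Then $0<j<s$.

First suppose that $Q\subseteq D_j$. The path $P$ meets $C_{j-1}$ before it reaches $Q$, so the minimality of $j$ implies that $Q$ avoids $C_{j-1}$. Then $Q$ cuts off an edge of $C_j$ from $D_{j-1}$ within $D_j$. A ray from an inner point of that edge would have to meet $Q$, or meet $C_j$ again. This is impossible.

So all $C_j$-paths in $\mathcal P$ run outside $D_j$. Each such path $Q$ bounds, with an arc $I$ of $C_j$, a disc $\Delta\subseteq\operatorname{int}D_s\setminus\operatorname{int}D_j$. Choose $P$ and $Q$ with $\Delta$ minimal. Some other path $P'\in\mathcal P$ meets $I$, since otherwise rerouting $P$ along $I$ would improve $\mathcal P$. Follow $P'$ from $I$ towards $C_s$. It avoids $Q$, so it leaves $I$ into the interior of $D_j$ or of $\Delta$, and it must then return to $C_j$. This gives a $C_j$-path inside $D_j$, or one with a smaller disc than $\Delta$. Both are contradictions.

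*Splicing.* Let $X$ be the set of last vertices on $C_\beta$ of the paths in $\mathcal P$. Let $M$ be the union of

- the final segments of the paths in $\mathcal P$, starting in $X$;
- the cycles $C_{\beta+1},\dots,C_{2\beta}$;
- the final segments of the paths in $\mathcal L$, starting at their last vertices on $C_{\beta+1}$.

Each family has $\beta$ disjoint members, and each of these cycles meets each of these segments. A set of fewer than $\beta$ vertices misses one member of each family, so it does not separate $X$ from $Y$ in $M$. Hence $M$ contains $\beta$ disjoint $X$–$Y$ paths. Since $M$ meets $D_\beta$ only in $X$, and $H$ only in $Y$, prefixing the initial segments of $\mathcal P$ gives (R5) and (R6). ∎

## 5. Linking the vortices

For vertex sets with $|X|=|Y|=m$, an *$X$–$Y$ linkage* is a set of $m$ disjoint $X$–$Y$ paths.

**Lemma 5.** *Let $|X|=|Y|=m$, and let $P=p_1\dots p_n$, with $p_1\in X$ and $n\ge2$, belong to an $X$–$Y$ linkage in a graph $L$. Suppose that every $X$–$Y$ linkage in $L$ covers $V(P)$. Then $L$ has a path-decomposition $(B_1,\dots,B_n)$ with $B_1=X$ and $Y\subseteq B_n$, in which each $T_i=B_i\cap B_{i+1}$ has size $m$ and contains $p_i$.*

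*Proof.* For $n=2$, take $(X,V(L))$. For $n>2$, Menger's theorem in $L-p_{n-1}$ gives a separation $(U,U')$ of $L$ with $X\subseteq U$ and $Y\subseteq U'$, whose separator $T$ has size $m$ and contains $p_{n-1}$.

Each path of the given linkage meets $T$ exactly once. The initial segments of these paths form an $X$–$T$ linkage in $L[U]$. Their final segments extend any such linkage to an $X$–$Y$ linkage. So every $X$–$T$ linkage in $L[U]$ covers $p_1,\dots,p_{n-1}$. Apply induction to $L[U]$ and append the bag $U'$. ∎

**Lemma 6.** *Let $m=d+2$. Suppose that each of the $b$ holes of a $d$-layout has an $m$-nest, and that the outer discs of these nests are disjoint from each other and from a subgraph $H$ of the skeleton $\Gamma$. Then there is an $m$-layout in the same surface, with $b$ large vortices and at most $2mb$ additional apex vertices, that satisfies* (R4) *with adhesion $m$ and whose skeleton contains $H$.*

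*Proof.* We treat each large vortex $V$ within its own disc $D_m$. Take a ray from a vertex of $C_m$. Let $S=\{v_0,\dots,v_m\}$ be its set of vertices, with $v_j\in C_j$. If $v_0=w_h$ in the society of $V$, then $\widehat S=S\cup Z_h$, so $|\widehat S|\le2m$. Add $\widehat S$ to the apex set.

Slit the annulus between $C_0$ and $C_m$ by removing a narrow neighbourhood of the ray and of the edges of each $C_j$ at $v_j$. What remains is a rectangle carrying $(\Gamma\cap D_m)-S$, with top side $C_m-v_m$ and bottom side $C_0-v_0$. Each path $C_j-v_j$ runs from a vertex $x_j$ on the left side to a different vertex $y_j$ on the right side. Put

$$L=\Bigl(\bigl((\Gamma\cap D_m)-E(C_0)\bigr)\cup V\Bigr)-\widehat S,\qquad X=\{x_1,\dots,x_m\},\qquad Y=\{y_1,\dots,y_m\}.$$

The paths $C_j-v_j$ with $j\ge1$ form an $X$–$Y$ linkage in $L$.

*Pushing the linkage inwards.* In any $X$–$Y$ linkage in $L$, the path $P$ starting at the top left corner $x_m$ avoids $V$. Otherwise, let $w_i$ be its first vertex in $V$. The arc $x_mPw_i$ separates the left side of the rectangle from the right side. So each of the other $d+1$ paths contains a path in $V$ between the two arcs of $C_0-\{w_h,w_i\}$. Such a path meets $Z_h\cup Z_i$. But $Z_h$ has been deleted and $|Z_i|\le d$, a contradiction.

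Thus $P$ is drawn in the rectangle and avoids its bottom side. The other paths start below $P$, and stay below it or in $V$. Hence $P$ ends at $y_m$. The cycle $v_mPv_m$ bounds a closed disc $\Delta\subseteq D_m$ containing $D_0$ and the ray. The whole linkage lies in

$$L_\Delta=\Bigl(\bigl((\Gamma\cap\Delta)-E(C_0)\bigr)\cup V\Bigr)-\widehat S.$$

Choose the linkage $\mathcal Q$ so that $\Delta$ is minimal. Then every $X$–$Y$ linkage in $L_\Delta$ contains the same path $P=p_1\dots p_n$. So Lemma 5 gives a path-decomposition $(B_1,\dots,B_n)$ of $L_\Delta$.

*The new vortex.* Let $\widetilde V$ be the union of $G_0\cap\Delta$ and all vortices whose discs lie in $\Delta$, with $\widehat S$ deleted. Make it a large vortex with society $(p_1,\dots,p_n)$, removing its edges and its other vertices from $G_0$. Its disc is $\Delta$, shrunk slightly so that it meets $\partial\Delta$ only in $p_1,\dots,p_n$. The small vortices outside $\Delta$ lose at most the society vertex $v_m$, so they remain properly attached. The graph $H$ is unaffected.

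For each small vortex $W$ absorbed into $\widetilde V$, the set $\Omega(W)\setminus\widehat S$ is a clique in $L_\Delta$, and so lies in some bag. Add $V(W)\setminus\Omega(W)$ to one such bag. This gives a path-decomposition of $L_\Delta\cup\widetilde V$ with the same sets $T_i$. It is also a decomposition of $\widetilde V$, of adhesion $m$. In particular, $\widetilde V$ is $m$-thin.

*Condition* (R4). Every edge of $\mathcal Q$ that is not in $G$ lies on the rim of a small vortex $W$. The linkage uses at most two edges of this rim, and if it uses two, they are consecutive on one path. As $W$ is properly attached, we can replace them by internally disjoint $\Omega(W)$-paths in $W$.

This turns $\mathcal Q$ into disjoint paths of $G$. The path obtained from $P$ lies in $\widetilde V$ and the remaining small vortices, and it meets the new $G_0$ exactly in $p_1,\dots,p_n$, in order. The other $m-1$ paths lie in $\widetilde V-\Omega(\widetilde V)$, since their rim edges lay in the interior of $\Delta$.

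Together with $P$, these $m-1$ paths form an $X$–$Y$ linkage in $L_\Delta\cup\widetilde V$. Each $T_i$ separates $X$ from $Y$ and has size $m$, so it meets each of the $m$ paths exactly once. For $1<i<n$, each path therefore meets $B_i$ exactly in its segment from $T_{i-1}$ to $T_i$. Similarly, it meets $B_1$ in its first vertex and $B_n$ in its final segment from $T_{n-1}$. Hence $B_i\cap\Omega(\widetilde V)=\{p_{i-1},p_i\}$ for all $i$, where $p_0=p_1$. So the decomposition is linked, with the $m-1$ paths as its linkage. ∎

## 6. Proof of Theorem 1

Take $c_0,d_0$ from Lemma 1, and put

$$\alpha_1=d_0+2c_0+2,\qquad s=\max\{2\beta,\alpha_1\},\qquad k=2s+2,$$

$$a=(\alpha_1+1)k+2\alpha_1c_0,\qquad \alpha_0=d_0+(c_0+1)a.$$

Thus $\alpha_1$ depends only on $R$, and $\alpha_0$ only on $R$ and $\beta$. Write $\tau(n)=\tau(c_0,s,n)$. Starting from $T_{-1}=0$, define for $0\le c\le c_0$

$$t_c=T_{c-1}+a,\qquad n_c=r+4(t_c+\beta),\qquad T_c=\tau\bigl(2\tau(n_c)\bigr).$$

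Let $w$ be the tree-width that Lemma 1 requires for $T=T_{c_0}$. Let $G$ have tree-width at least $w$ and no $R$ minor. Call a layout of $G$ *$c$-good* if

- it is a $(d_0+2(c_0-c))$-layout in a surface in which $R$ does not embed;
- it has complexity at most $c$ and at most $d_0+(c_0-c)a$ apex vertices;
- its skeleton has tree-width at least $T_c$.

By Lemma 1, a $c_0$-good layout exists. Choose a $c$-good layout with $c\ge0$ minimum. Let $\Sigma$ be its surface and $A$ its apex set. Put $d=d_0+2(c_0-c)$, so that $d+2\le\alpha_1\le s$.

> **(∗)** Every $(d+2)$-layout of $G$ in $\Sigma$ with complexity at most $c$ and at most $|A|+2\alpha_1c_0$ apex vertices has a $(k,t_c)$-robust skeleton.

Indeed, otherwise Lemma 2 gives a $(d+2)$-layout of complexity at most $c-1$, so $c\ge1$. It has at most $|A|+a$ apex vertices, its skeleton has tree-width at least $t_c-a=T_{c-1}$, and $R$ does not embed in its surface. It is therefore $(c-1)$-good, contrary to the choice of $c$.

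By (∗), the chosen layout has a $(k,t_c)$-robust skeleton. Lemma 3 gives $s$-nests with disjoint outer discs and a $2\tau(n_c)$-wall avoiding these discs. Lemma 6 then gives a $(d+2)$-layout in $\Sigma$ that satisfies (R4). It has the same complexity and at most $|A|+2\alpha_1c_0\le\alpha_0$ apex vertices. Its skeleton contains the wall, and so has tree-width at least $\tau(n_c)$.

By (∗) again, this new skeleton is $(k,t_c)$-robust. Lemma 4 now gives (R1)–(R3), (R5) and (R6), while (R7) holds in every layout. There are at most $c_0\le\alpha_1$ large vortices, each of adhesion at most $d+2\le\alpha_1$. This is the required $(\beta,r)$-rich $(\alpha_0,\alpha_1,\alpha_1)$-near embedding. ∎
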